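\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PPD}{\mathbb{P}^1_D}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the gluing of Pr\"ufer intersections of valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a space of valuation rings of a field $F$ that contain a subring $D$, and let $A$ be their intersection. Olberding proved that $A$ is a Pr\"ufer domain with quotient field $F$ exactly when every $D$-morphism $Z\to\PPD$ factors through an affine scheme. We show that this criterion can be checked at one patch limit point of $Z$ at a time: it suffices to factor each morphism on the union of its set of poles and a fixed, arbitrarily small, patch neighborhood of the limit point. The same principle decides whether $A$ has torsion Picard group and whether it is a B\'ezout domain. Nothing is assumed about dimensions, ranks or residue fields. We deduce that the hypotheses in the Pr\"ufer criteria of Roquette and Olberding are needed only locally, and that, under a separability condition which cannot be omitted, finite intersections of the rings in the principal ideal theorems of Nagata, Roquette and Olberding are Pr\"ufer domains.
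\end{abstract}

\maketitle

\section{Introduction}

A domain is a {\it Pr\"ufer domain} if its localizations at prime ideals are valuation rings. Such a domain is an intersection of valuation rings, but so is every integrally closed domain, and it is a delicate matter to tell from a collection of valuation rings whether its intersection is Pr\"ufer. One difficulty is that the property behaves badly under unions of collections: a two-dimensional regular local ring is the intersection of a principal ideal domain and a single valuation ring. In this article we give a necessary and sufficient condition under which the Pr\"ufer property can be assembled from small pieces of the collection.

We fix a field $F$, a subring $D$ of $F$, and a subspace $Z$ of the {\it Zariski-Riemann space} $\X$ of valuation rings of $F$ containing $D$. For $S\subseteq\X$, the {\it holomorphy ring} of $S$ is $A(S)=\bigcap_{W\in S}W$, with $A(\emptyset)=F$, and we write $A=A(Z)$. As in \cite{OGeo}, we make the harmless assumption that $F\in Z$, so that $Z$ is a locally ringed space with structure sheaf $U\mapsto A(U)$ on nonempty open sets. The following results form the background for ours.

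\smallskip

(1) Nagata \cite[(11.11)]{N} showed that a finite intersection of valuation rings of $F$ is a Pr\"ufer domain with quotient field $F$.

\smallskip

(2) Roquette \cite[Theorem 1]{Ro} obtained the same conclusion, together with torsion of the Picard group, when a single nonconstant monic polynomial over $A$ is without roots in all the residue fields of the members of $Z$. Related constructions are due to Dress \cite{Dr}, Gilmer \cite{Gi}, Loper \cite{Lo} and Rush \cite{Rush}.

\smallskip

(3) Olberding \cite[Theorem 3.1]{OGeo} explained these results by proving that $A$ is a Pr\"ufer domain with quotient field $F$ if and only if all $D$-morphisms $Z\to\PPD$ factor through affine schemes. He gave a parallel criterion for torsion of the Picard group \cite[Theorem 3.5]{OGeo}. He showed that both criteria hold if $D$ is local and integrally closed in $F$, all but finitely many members of $Z$ dominate $D$, and each $D$-morphism $Z\to\PPD$ omits a closed point \cite[Theorem 4.2]{OGeo}.

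\smallskip

(4) Later, Olberding \cite{OCpt} proved that a quasicompact set of rank one valuation rings whose maximal ideals have nonzero intersection has a B\'ezout holomorphy ring. That paper and \cite{OTop} study $A$ through the limit points of $Z$ in the patch topology, and we take this point of view from them.

\smallskip

There are also characterizations in special settings, such as overrings of two-dimensional regular local rings \cite[Theorem 4.6]{HLOT} and rings of integer-valued polynomials over rank one valuation rings \cite{Pe}.

The criterion in (3) asks for a factorization over all of $Z$ at once. Our main result, Theorem~\ref{main}, removes this requirement. In its simplest form it reads as follows.

\smallskip

{\it The ring $A$ is a Pr\"ufer domain with quotient field $F$ if and only if each patch limit point of $Z$ has a patch neighborhood $U$ such that, for every $D$-morphism $\phi:Z\to\PPD$, the restriction of $\phi$ to $(Z\cap U)\cup\phi^{-1}(\infty)\cup\{F\}$ factors through an affine scheme.}

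\smallskip

The theorem has versions for torsion Picard groups and for B\'ezout domains. It also allows the set of poles $\phi^{-1}(\infty)$ to be shrunk, and a constructible closed part of $Z$ to be exempted from the test if its holomorphy ring is known to be Pr\"ufer. The gain is that a monic polynomial in $t$ behaves like a power of $t$ wherever $t$ is large, so that for such functions only their behavior on $U$ has to be examined.

Accordingly, we find in Section 4 that the polynomial in (2) may change from one limit point to another and need not have coefficients in $A$. We also prove that finite unions of sets of the kinds in (1), (2) and (4) have Pr\"ufer holomorphy rings, for instance whenever the residue fields are perfect. In that case the requirement that the polynomial have no root can be weakened to the requirement that it not split. The closest earlier results of this type that we know are \cite[Corollary 4.4]{OGeo}, the approximation theorems of Anscombe, Dittmann and Fehm \cite{ADF}, which use one polynomial for the whole space and allow finitely many exceptions, and Liu's theorem \cite[Theorem 3.6]{Liu} on integer-valued rational functions over certain intersections that are assumed to be Pr\"ufer. In Section 5 we extend \cite[Theorem 4.2]{OGeo} to infinitely many non-dominating valuation rings.

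Examples show that four natural strengthenings are false. The poles cannot be left out (Example~\ref{line}), not even one closed limit point can be ignored (Example~\ref{one point}), separability is needed for finite unions (Example~\ref{inseparable}), and it is not enough that each morphism omit a closed point in every fiber of $\PPD\to\Spec(D)$ (Example~\ref{fibers}).

\section{Morphisms into the projective line}

In this section we fix notation and restate the criteria of \cite{OGeo} for one morphism at a time. For $W\in\X$, let $\M_W$ be the maximal ideal, $k(W)$ the residue field, and $|\cdot|_W$ the valuation, written multiplicatively, so that $W=\{x\in F:|x|_W\le1\}$. If $M$ is a nonempty finite subset of $F$, then $|M|_W=\max_{b\in M}|b|_W$. We drop the subscript and say that a relation among values holds {\it on} $S$ if it holds for each $W\in S$.

The sets $\{W\in\X:E\subseteq W\}$, with $E\subseteq F$ finite, are a basis for the Zariski topology, and their finite unions are the quasicompact open sets. The {\it patch topology} has as a basis the sets
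$$\{W\in\X: x_1,\ldots,x_r\in W,\ y_1,\ldots,y_s\notin W\}.$$
It is compact and Hausdorff, and these basic sets are clopen; see \cite[Section 2]{OCpt}. Two consequences of the definition will be used repeatedly. If finitely many conditions of the form $x\in W$ or $x\in\M_W$ hold for $W=V$, then they hold throughout a patch neighborhood of $V$. Also, a subset of $\X$ has the same holomorphy ring as its patch closure. A {\it limit point} of $Z$ always means a limit point in $\X$ for the patch topology; it need not belong to $Z$.

Write $\PPD={\rm Proj}(D[T_0,T_1])$, and let $\infty$ be the closed subset $T_0=0$. Each $t\in F$ defines a $D$-morphism $\phi_t$ from $\X$, or from any subspace containing $F$, to $\PPD$, under which $T_1/T_0$ pulls back to $t$. We have $\phi_t(W)\in\infty$ if and only if $t\notin W$. By \cite[Proposition 2.3]{OGeo}, these are all the $D$-morphisms $Z\to\PPD$, apart from the constant morphism at $\infty$, which factors through $\Spec(D)$.

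We say that $t$ is {\it affine on} a subset $S$ of $\X$ if the $A(S)$-submodule $(1,t)A(S)$ of $F$ is invertible. The next lemma, which is implicit in the proof of \cite[Theorem 3.1]{OGeo}, accounts for the name.

\begin{lemma}\label{affine}
Let $S\subseteq\X$, $B=A(S)$ and $0\ne t\in F$. The following are equivalent.
\begin{enumerate}
\item $t$ is affine on $S$.
\item There are $a,b\in F$ with $a+bt=1$ and $a,b,at,bt\in B$.
\item For each prime ideal $P$ of $B$, either $t\in B_P$ or $t^{-1}\in B_P$.
\item The morphism $\phi_t:S\cup\{F\}\to\PPD$ factors through an affine scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
With $I=(1,t)B$, both (1) and (2) say that $1\in I(B:_FI)$. If (2) holds, then $\Spec(B)$ is covered by the principal open sets of $a$ and $bt$. The function $t$ is regular on the first and $t^{-1}$ is regular on the second. This gives a morphism $\Spec(B)\to\PPD$ whose composite with the canonical morphism $S\cup\{F\}\to\Spec(B)$ is $\phi_t$, so (4) holds.

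A morphism from a locally ringed space to an affine scheme factors through the spectrum of the ring of global sections. Hence (4) implies that $\phi_t$ factors through some $\psi:\Spec(B)\to\PPD$. One of $T_1/T_0$, $T_0/T_1$ is regular at $\psi(P)$ and so pulls back to an element of $B_P$. Passing to the stalk at $F$ shows that this element is $t$ or $t^{-1}$, which gives (3).

Finally, if (3) holds, then for each $P$ there is $s\in B\smallsetminus P$ such that $s$ or $s/t$ lies in $(B:_FI)$. In either case $s\in I(B:_FI)$, and (1) follows.
\end{proof}

Thus $t\neq 0$ is affine on $S$ if and only if $t^{-1}$ is, and $A(S)$ is a Pr\"ufer domain with quotient field $F$ if and only if every $t\in F$ is affine on $S$. We then call $S$ a {\it Pr\"ufer set}. The empty set is one.

Throughout, $N$ denotes a multiplicatively closed subset of $\NN=\{1,2,\ldots\}$ that contains $1$. An abelian group is {\it $N$-torsion} if each of its elements is killed by a member of $N$. For the Picard group of a Pr\"ufer domain, the choice $N=\NN$ gives torsion and the choice $N=\{1\}$ gives the B\'ezout property. We say that $t$ is {\it $N$-principal on} $S$ if $(1,t)^nA(S)$ is principal for some $n\in N$. This implies that $t$ is affine on $S$, and both properties pass to subsets of $S$. By \cite[Lemma 3.4]{OGeo}, a nonzero $t$ is $N$-principal on $S$ exactly when the corresponding morphism into the projective line over $A(S)$ avoids the zeros of a form whose degree is in $N$.

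\begin{lemma}\label{values}
Let $I$ be an invertible $A(S)$-submodule of $F$, and let $0\ne g\in F$. If $IW=gW$ for all $W\in S$, then $I=gA(S)$.
\end{lemma}

\begin{proof}
Both $g^{-1}I$ and its inverse generate the unit ideal of each $W\in S$. Hence both are ideals of $A(S)$, and their product is $A(S)$.
\end{proof}

\section{A characterization of Pr\"ufer domains at limit points}

This section contains the main theorem. We first glue two sets that are separated by a single element of $F$, then two sets separated by a basic open set, and finally the pieces of a finite partition of $Z$. For $t\in F$ and a finite subset $M$ of $F$ with $1\in M$, put
$$Z(t,M)=\{W\in Z:|t|_W>|M|_W\}.$$
For $M=\{1\}$ this is the set of poles of $\phi_t$ in $Z$, and it shrinks as $M$ grows.

\begin{definition}
A subset $S$ of $Z$ is {\it admissible} if there is a finite set $M$ with $1\in M\subseteq A(S)$ such that every $t\in F$ is affine on $S\cup Z(t,M)$. We call $M$ a {\it bound} for $S$. A point $V\in\X$ is {\it admissible} if it has a patch neighborhood $U$ such that $Z\cap U$ is admissible. Replacing ``affine'' with ``$N$-principal'' defines {\it $N$-admissible} sets and points, and their bounds.
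\end{definition}

These notions are relative to $Z$. A bound $M$ for $S$ satisfies $|M|=1$ on $S$, serves for every subset of $S$, and remains a bound when finitely many elements of $A(S)$ are added to it. If $V$ is a limit point of $Z$, then $V$ is in the patch closure of $(Z\cap U)\smallsetminus\{V\}$, so it suffices to test this set in place of $Z\cap U$.

\begin{lemma}\label{two}
Let $S_1,S_2\subseteq Z$, where $S_1$ is admissible with bound $M$ and $S_2$ is a Pr\"ufer set. Suppose there is $0\ne p\in F$ such that
$$|p|\ge1\ \text{ on }S_1\qquad\text{and}\qquad |p|\,|M|<1\ \text{ on }S_2.$$
Then $S=S_1\cup S_2$ is a Pr\"ufer set. If $S_1$ is $N$-admissible with bound $M$, then the kernel of $\Pic A(S)\to\Pic A(S_2)$ is $N$-torsion.
\end{lemma}

\begin{proof}
Let $B=A(S)$, $C=A(S_2)$ and $J=\{x\in F:|x|\,|M|<1\text{ on }S_2\}$. Then $J$ is an ideal of $C$ containing $p$, and
\begin{equation}\label{contain}
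S\subseteq S_1\cup Z(x^{-1},M)\qquad\text{for all }0\ne x\in J.
\end{equation}
In particular, every element of $J$ is affine on $S$. If $S_2$ is empty, then $J=F$ and the first assertion follows. Suppose that $S_2$ is nonempty, so that $1+J$ consists of units of $C$. Let $R$ be a localization of $B$ at a prime ideal, with maximal ideal $\n$. We show that $R$ is a valuation ring of $F$.

\smallskip

{\it Case 1: $J\subseteq\n$.} Let $0\ne c\in C$. Then $x=cp\in J$, so there is an equation $a+bx=1$ with $a,b,ax,bx\in B$. Since $b\in C$, we have $bx\in J\subseteq\n$, and hence $a$ is a unit of $R$. Now $|ac|\le|ax|\le1$ on $S_1$, while $|ac|\le1$ on $S_2$ because $a,c\in C$. Therefore $ac\in B$ and $c\in R$. Thus $R$ is a local ring between the Pr\"ufer domain $C$ and its quotient field $F$, so it is a valuation ring of $F$.

\smallskip

{\it Case 2: there exists $q\in J\smallsetminus\n$.} By Lemma~\ref{affine}, each nonzero element of $J$ lies in $R$ or has its inverse in $R$. So either $q$ is a unit of $R$ or $q^{-1}\in\n$. In the latter event we replace $q$ with $q/(1+q)\in J$, whose inverse $1+q^{-1}$ is a unit of $R$. We may thus assume that $q$ is a unit of $R$. Since $qC\subseteq J$, it follows that
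\begin{equation}\label{compare}
c\in R\ \text{ or }\ c^{-1}\in R\qquad\text{for all }0\ne c\in C.
\end{equation}
We claim that for each $c\in C\smallsetminus\n$ there is a unit $u$ of $C$ such that $u/c$ is a unit of $R$. If $c$ is a unit of $R$, take $u=1$. Otherwise $c^{-1}\in\n$ by \eqref{compare}, and $u=1+qc$ works, because $u/c=c^{-1}+q$.

Now let $0\ne t\in F$, and write $a+bt=1$ with $a,b,at,bt\in C$. The elements $a$ and $bt$ are not both in $\n$. Using $t=at/a$ or $t^{-1}=b/(bt)$, we can write one of $t,t^{-1}$ as $c'/c$ with $c'\in C$ and $c\in C\smallsetminus\n$. With $u$ as in the claim, $c'/c$ is the product of $c'/u\in C$ and a unit of $R$. By \eqref{compare}, $t\in R$ or $t^{-1}\in R$. This proves the first assertion.

\smallskip

Assume next that $S_1$ is $N$-admissible with bound $M$; here $S_2$ may be empty. In the product of the value groups of the members of $S$, ordered componentwise, let $H$ be the subgroup of all $\gamma$ such that $\gamma^n=|g|$ for some $n\in N$ and $0\neq g\in F$. By \eqref{contain}, $\max(1,|x|^{-1})\in H$ for $0\ne x\in J$. Hence $\min(1,|x|)$ and $\max(1,|x|)$ are in $H$ too. In particular, there are $r\in F$ and $n\in N$ with $|r|=\min(1,|p|)^n$. Then $r\in J$, and $|r|=1$ on $S_1$. Checking on $S_1$ and $S_2$ separately, we obtain
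$$\max(1,|c|)=\max(1,|rc|)\in H\qquad\text{for all }c\in C.$$
It follows that
\begin{equation}\label{max}
\text{if }\beta,\gamma\in H\text{ and }\gamma\le\beta\text{ on }S_2,\text{ then }\max(\beta,\gamma)\in H.
\end{equation}
Indeed, $(\gamma/\beta)^m=|c|$ for some $m\in N$ and $c\in C$, and then $\max(\beta,\gamma)^m=\beta^m\max(1,|c|)$.

A class in the kernel is represented by a fractional ideal $I=(c_1,\ldots,c_k)B$ with all $c_i\ne0$ and $IC=C$. Write $\sum c_id_i=1$ with $d_i\in C$, and put $\beta=\prod_i\max(1,|d_i|)^{-1}\in H$. Then $\beta\le\max_i|c_i|$ on $S$, and $|c_i|\le1=\beta$ on $S_2$. Applying \eqref{max} $k$ times gives
$$\max_i|c_i|=\max(\beta,|c_1|,\ldots,|c_k|)\in H.$$
By Lemma~\ref{values}, $I^m$ is principal for some $m\in N$.
\end{proof}

The separating element in Lemma~\ref{two} has to be small compared with the bound. The Pr\"ufer property of $S_2$ supplies enough elements of this kind.

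\begin{proposition}\label{glue}
Let $S_1,S_2\subseteq Z$, where $S_1$ is admissible and $S_2$ is a Pr\"ufer set. Suppose that a finite subset $E$ of $F$ is contained in every member of $S_1$ and in no member of $S_2$. Then $S_1\cup S_2$ is a Pr\"ufer set. If $S_1$ is $N$-admissible, then the kernel of $\Pic A(S_1\cup S_2)\to\Pic A(S_2)$ is $N$-torsion.
\end{proposition}

\begin{proof}
Choose a bound $M=\{b_1,\ldots,b_n\}$ for $S_1$ that contains $E$. Then $|M|=1$ on $S_1$ and $|M|>1$ on $S_2$. As $MA(S_2)$ is invertible, there are $a_i\in F$ with $\sum a_ib_i=1$ and $|a_i|\,|M|\le1$ on $S_2$. Put $p_i=a_i^2$. Then $|p_i|\,|M|<1$ on $S_2$ for each $i$, and $\max_i|p_i|\ge1$ on $S_1$.

Let $X_j$ be the set of $W\in S_1$ for which $j$ is the largest index with $|p_j|_W\ge1$, and let $Y_j=S_2\cup X_1\cup\cdots\cup X_j$. The set $X_j$ is admissible with bound $M$, and
$$|p_j|\ge1\ \text{ on }X_j,\qquad |p_j|\,|M|<1\ \text{ on }Y_{j-1}.$$
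If $X_j$ is nonempty, then $p_j\ne0$, and Lemma~\ref{two} shows that $Y_j$ is a Pr\"ufer set provided that $Y_{j-1}$ is. Since $Y_0=S_2$ and $Y_n=S_1\cup S_2$, the first assertion follows. In the $N$-admissible case each map $\Pic A(Y_j)\to\Pic A(Y_{j-1})$ has $N$-torsion kernel, and hence so does their composite.
\end{proof}

\begin{theorem}\label{main}
Let $O$ be a quasicompact Zariski open subset of $\X$, and let $Y=Z\smallsetminus O$.
\begin{enumerate}
\item $A$ is a Pr\"ufer domain with quotient field $F$ if and only if $A(Y)$ is such a domain and every limit point of $Z$ in $O$ is admissible.
\item $A$ is a Pr\"ufer domain with quotient field $F$ and $N$-torsion Picard group if and only if $A(Y)$ is such a domain and every limit point of $Z$ in $O$ is $N$-admissible.
\end{enumerate}
When $O=\X$, the conditions on $A(Y)=F$ hold automatically.
\end{theorem}

\begin{proof}
If $Z$ is a Pr\"ufer set, then so is $Y$, and $Z$ is admissible with bound $\{1\}$. If also $\Pic A$ is $N$-torsion, then $Z$ is $N$-admissible. Moreover, $\Pic A(Y)$ is then $N$-torsion, since each finitely generated fractional ideal of $A(Y)$ is extended from one of $A$. So the conditions are necessary.

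For sufficiency, note first that a set $\{V\}\subseteq Z$ is $\{1\}$-admissible with bound $\{1\}$. Indeed, over the holomorphy ring of $\{V\}\cup Z(t,\{1\})$, the module generated by $1$ and $t$ is generated by $t$ if $t\notin\M_V$, and by $1+t$ if $t\in\M_V$. A point that is not a limit point of $Z$ has a patch neighborhood meeting $Z$ in at most one point, so it is $\{1\}$-admissible. Thus every point of $O$ is admissible in case (1), and $N$-admissible in case (2).

Write $O=\bigcup_k\{W:G_k\subseteq W\}$ for finitely many finite sets $G_k$. Since $O$ is patch compact, it is covered by finitely many basic patch open sets $U_i$ with $Z\cap U_i$ admissible (respectively, $N$-admissible). Let $G$ be a finite subset of $F$ that contains the sets $G_k$ and the elements defining the $U_i$. List the subsets of $G$ that contain some $G_k$ as $E_1,\ldots,E_n$, without repetition and in order of nondecreasing cardinality. Put
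$$Z_j=\{W\in Z:W\cap G=E_j\},\qquad Y_j=Y\cup Z_1\cup\cdots\cup Z_j.$$
Then $Y_0=Y$ and $Y_n=Z$. Whether $W$ lies in $U_i$ depends only on $W\cap G$, so each nonempty $Z_j$ is contained in some $U_i$. Hence every $Z_j$ is admissible (respectively, $N$-admissible).

Every member of $Z_j$ contains $E_j$. No member of $Y$ does, because $E_j$ contains some $G_k$. No member of $Z_i$ with $i<j$ does, because $E_j\not\subseteq E_i$. Proposition~\ref{glue} therefore applies successively to the pairs $Z_j,Y_{j-1}$. It shows that $Z$ is a Pr\"ufer set and, in case (2), that $\Pic A\to\Pic A(Y)$ has $N$-torsion kernel.
\end{proof}

Taking $O=\X$ and $M=\{1\}$, and using Lemma~\ref{affine}, we get the statement in the introduction. The further choice $U=\X$ gives back \cite[Theorems 3.1 and 3.5]{OGeo}. The next example shows that some reference to points outside $U$ is unavoidable.

\begin{example}\label{line}
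Let $D=k$ be a field, $F=k(x)$ and $Z=\X$. Then $A=k$, and the only limit point is $F$. Removing any one closed point from $Z$ leaves a patch neighborhood of $F$ whose holomorphy ring is a principal ideal domain with quotient field $F$. Thus $Z$ is not a Pr\"ufer set, although near each point it coincides with one. Consequently no condition on the germs of $Z$ at individual points characterizes Pr\"ufer sets. The example also shows that neither $U$ nor $M$ may be allowed to depend on $t$: one could remove from $U$ a closed point that is not a pole of $t$, or put $t$ into $M$.
\end{example}

Here and in the later examples, $A$ fails by having too small a quotient field. To obtain a ring that is not Pr\"ufer at all, replace $F$ with $F(y)$ and each $W$ with $W+yF[y]_{(y)}$. This preserves residue fields and the patch topology. The new holomorphy ring has quotient field $F(y)$, and setting $y=0$ in Lemma~\ref{affine}(2) shows that it is not a Pr\"ufer domain.

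\section{Monic polynomials and finite unions}

We now verify admissibility under hypotheses that involve only a neighborhood of the limit point. The following lemma takes care of the poles. For a finite set $M$, write $M^2=\{bb':b,b'\in M\}$.

\begin{lemma}\label{monic}
Let $S\subseteq Z$, let $M$ be finite with $1\in M\subseteq A(S)$, let $0\ne t\in F$, and let $d\ge1$. Suppose that $g\in F$ is a unit in each member of $S$ that contains $t$, and that
$$|g/t^d-1|\le|M|/|t|\quad\text{on }Z(t,M).$$
Then $(1,t)^dB$ is principal, where $B$ is the holomorphy ring of $S'=S\cup Z(t,M^2)$.
\end{lemma}

\begin{proof}
We may assume $S'$ is nonempty. The members of $S'$ that contain $t$ lie in $S$. The others lie in $Z(t,M^2)$, since $|M|=1$ on $S$. Hence $|g|=\max(1,|t|)^d$ on $S'$. Put $a=1-t^d/g$ and $b=(1+a)t^{d-1}/g$. Then $a,b,bt\in B$ and $a^2+bt=1$. On $Z(t,M^2)$ we have $|a^2t|\le|M|^2/|t|<1$, so $a^2t\in B$ as well. Thus $t$ is affine on $S'$, and $(1,t)^dB=gB$ by Lemma~\ref{values}.
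\end{proof}

\begin{proposition}\label{local monic}
Let $V$ be a limit point of $Z$, let $U$ be a patch neighborhood of $V$, and let $L$ be a finitely generated $A$-submodule of $V$. Suppose that for each $0\ne t\in F$ there is a monic polynomial $f$, with coefficients in $L$ and degree in $N$, such that $f(t)$ is a unit in each member of $S=(Z\cap U)\smallsetminus\{V\}$ that contains $t$. Then $V$ is $N$-admissible.
\end{proposition}

\begin{proof}
Let $M$ consist of $1$ and a finite set of generators of $L$, and shrink $U$ so that $M\subseteq A(U)$. Every $c\in L$ satisfies $|c|\le|M|$ on $Z$. So if $d=\deg f$, then $|f(t)/t^d-1|\le|M|/|t|$ on $Z(t,M)$. By Lemma~\ref{monic}, $S$ is $N$-admissible with bound $M^2$.
\end{proof}

With Theorem~\ref{main}, this gives a local form of Roquette's theorem.

\begin{corollary}\label{local Roquette}
Suppose that for each limit point $V$ of $Z$ there is a monic $f_V\in V[T]$, with degree in $N$, that has no root in $k(W)$ for all $W\in Z\smallsetminus\{V\}$ in a sufficiently small patch neighborhood of $V$. Then $A$ is a Pr\"ufer domain with quotient field $F$ and $N$-torsion Picard group.
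\end{corollary}

\begin{proof}
Apply Proposition~\ref{local monic}, with $L$ generated by the coefficients of $f_V$.
\end{proof}

\begin{example}\label{one point}
One exceptional limit point can destroy the conclusion of the corollary, and the set $O$ in Theorem~\ref{main} must be quasicompact. Let $D=k$ be a field, $F_n=k(x_1,\ldots,x_n)$ and $F=\bigcup_nF_n$. Let $V$ be the ring of a monomial valuation that gives the $x_i$ rationally independent real values. Its residue field is $k$, so $V$ is a closed point of $\X$. For $n\ge1$, take all valuation rings of $F_n$ lying over $V\cap F_{n-1}$, and let $Z_n$ be the set of their Gauss extensions to $F$ in the variables $x_{n+1},x_{n+2},\ldots$. Put $Z=\{F,V\}\cup\bigcup_nZ_n$.

A limit point $V'\ne V$ differs from $V$ on some $F_n$, so it has a patch neighborhood that misses $Z_m$ for all $m>n$. Hence $V'$ is a limit point of $Z_1\cup\cdots\cup Z_n$. The polynomial $T^2-x_{n+1}$ has no root in the residue field of any member of this union, so $V'$ is $\NN$-admissible by Proposition~\ref{local monic}. Thus $O=\X\smallsetminus\{V\}$ and $Y=\{V\}$ satisfy the conditions in Theorem~\ref{main}, except for quasicompactness. However, an element of $F_n\smallsetminus F_{n-1}$ is transcendental over $F_{n-1}$, so it lies outside some member of $Z_n$. Therefore $A=k$.
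\end{example}

We turn to finite unions. The sets involved may overlap, and several of them may accumulate at the same point.

\begin{definition}\label{elementary}
A subset of $\X$ is {\it elementary} if it is a finite union of sets $S$ of the following types, with at most one of type (d).
\begin{itemize}
\item[(a)] $S$ is finite.
\item[(b)] $S$ is patch closed, and there is $0\ne p\in A(S)$ with $\M_W=\sqrt{pW}$ for all $W\in S$.
\item[(c)] There is a monic polynomial over $A(S)$ that, for each $W\in S$, fails to split into linear factors over the perfect closure of $k(W)$.
\item[(d)] There is a nonconstant monic polynomial over $A(S)$ that, for each $W\in S$, has no root in $k(W)$.
\end{itemize}
\end{definition}

The sets in (4) of the introduction are patch closed \cite[Section 2]{OCpt}, and hence are of type (b). Type (b) also allows valuation rings of higher rank, such as those with a common uniformizer considered in \cite{CL} and \cite{ADF}. Type (d) is Roquette's condition, and a set of type (d) with perfect residue fields is also of type (c).

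\begin{theorem}\label{unions}
Let $O$ be a quasicompact Zariski open subset of $\X$ such that $Z\cap O$ is elementary. Then every limit point of $Z$ in $O$ is $\NN$-admissible, and it is $\{1\}$-admissible if only types {\rm (a)} and {\rm (b)} occur. In particular, if $Z$ is elementary, then $A$ is a Pr\"ufer domain with quotient field $F$ and torsion Picard group, and $A$ is a B\'ezout domain if only types {\rm (a)} and {\rm (b)} occur.
\end{theorem}

\begin{proof}
The last sentence follows from the rest by Theorem~\ref{main}. Let $V\in O$ be a limit point of $Z$. Among the given sets of types (b), (c) and (d), retain only those whose patch closure contains $V$. The polynomials attached to these sets have coefficients in $V$. For a patch clopen neighborhood $U\subseteq O$ of $V$, let $P$ be the part of $U$ covered by the retained sets of type (b), and let $Q$ be the part covered by those of types (c) and (d). We shrink $U$ finitely many times, first so that $(Z\cap U)\smallsetminus\{V\}\subseteq P\cup Q$.

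We begin by finding a single polynomial for $Q$. Let $h\in V[T]$ be the product of the polynomials of the retained sets of type (c). Let $f_0$ be the polynomial of the retained set of type (d), or $f_0=T$ if there is none. In an algebraic closure of $k(V)$, let $K$ be the maximal separable subextension of the splitting field of the reduction of $h$, and let $\alpha$ be a root of the reduction of $f_0$. The primitive element theorem allows one inseparable generator, so $K(\alpha)=k(V)(\theta)$ for some $\theta\ne0$. Lift the minimal polynomial of $\theta$ to a monic polynomial $f$ over $V$, of degree $d$. Then $f(0)$ is a unit of $V$, and $d=1$ if types (c) and (d) do not occur.

Choose a power $q$ of the characteristic exponent of $k(V)$ such that the $q$th powers of the roots of the reduction of $h$ lie in $K$. Let $h^{(q)}$ be obtained by raising the coefficients of $h$ to the $q$th power. There are $g_0,g_1,\ldots,g_r\in V[X]$ such that
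$$f_0(g_0(X))\equiv0,\qquad h^{(q)}(T)\equiv\prod_{j=1}^r\bigl(T-g_j(X)\bigr)$$
modulo the ideal of $V[X,T]$ generated by $f(X)$ and $\M_V$. These congruences involve finitely many elements of $V$ and of $\M_V$. After shrinking $U$, they hold with any $W\in U$ in place of $V$, and $f\in W[T]$ with $f(0)$ a unit of $W$. If $q>1$, we also arrange that $k(W)$ has the same characteristic as $k(V)$. Now if $f$ has a root in $k(W)$, then $f_0$ has a root in $k(W)$ and $h^{(q)}$ splits over $k(W)$, so that $h$ splits over the perfect closure. Hence $f$ has no root in $k(W)$ for $W\in Q$; that is,
\begin{equation}\label{no root}
|f(y)|=\max(1,|y|)^d\quad\text{on }Q,\text{ for all }y\in F.
\end{equation}

If $P$ is empty, Proposition~\ref{local monic} finishes the proof. Otherwise $V\in P$. The elements $p$ attached to the retained sets of type (b) all generate ideals of $V$ with radical $\M_V$, so each divides a power of each other in $V$. Shrinking $U$, we may use one of them, $p$, for all of $P$, and assume $p\in A(U)$. Let $M$ consist of $1$, $p$ and the coefficients of $f$. From here on $U$ and $M$ are fixed.

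Let $0\ne t\in F$. The set $P_0=\{W\in P:|f(t)|_W<1\}$ is patch compact. For each $W\in P_0$ we have $|f(t)|_W^m<|p|_W$ for all large $m$, and this inequality is a patch open condition. So one integer $m\ge2$ works on all of $P_0$. As in the usual proof of weak approximation, we form a function that is close to $1$ on $P_0$ and close to $0$ on the rest of $P$. Put
$$s=f(t)^m/p,\qquad e=f(0)/f(s),\qquad y=t(1-e),\qquad g=f(y).$$
On $P_0$ we have $|s|<1$, and on $P\smallsetminus P_0$ we have $|s|>1$. As $P$ is nonempty, this shows that $f(s)\ne0$. Together with \eqref{no root}, it also gives
$$|1-e|<1\ \text{ on }P_0,\qquad |e|<1\ \text{ on }P\smallsetminus P_0,\qquad |e|\le1\ \text{ on }Q.$$
Suppose that $W\in P\cup Q$ contains $t$. Then $y\in W$. If $W\in Q$, then $g$ is a unit of $W$ by \eqref{no root}. If $W\in P_0$, then $g\equiv f(0)$ modulo $\M_W$, and if $W\in P\smallsetminus P_0$, then $g\equiv f(t)$ modulo $\M_W$. So $g$ is a unit of $W$ in every case.

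Finally, work on $Z(t,M)$, and put $\varepsilon=|M|/|t|<1$. Whenever $|z|\ge|t|$ we have $|f(z)/z^d-1|\le\varepsilon$, and so $|f(z)|=|z|^d$. Thus $|s|\ge|t|^2/|M|\ge|t|$, whence $|f(s)|\ge|t|$ and $|e|\le\varepsilon$. Therefore $|y/t-1|\le\varepsilon$ and $|y|=|t|$. It follows that $|g/y^d-1|\le\varepsilon$, and hence $|g/t^d-1|\le\varepsilon$. By Lemma~\ref{monic}, $P\cup Q$ is $N$-admissible with bound $M^2$ for any $N$ containing $d$.
\end{proof}

For instance, let $F$ have characteristic $0$ and let $a_1,\ldots,a_n\in F$. Consider the valuation rings of $F$ containing $\QQ$ in which at least one $a_i$ is a unit with nonsquare residue. By the theorem, they intersect in a Pr\"ufer domain with quotient field $F$, even though the $a_i$ need not belong to the intersection.

\begin{example}\label{inseparable}
Two sets of type (d) cannot be allowed, and the perfect closure in (c) cannot be replaced with $k(W)$. Let $\ell$ be a prime, $D=k=\mathbb{F}_\ell(a,b)$ with $a,b$ indeterminates, and $F=k(x)$. The extension $k(a^{1/\ell},b^{1/\ell})$ of $k$ has infinitely many intermediate fields, so it embeds over $k$ in no simple extension of $k$. Every $k(W)$, $W\in\X$, is a simple extension of $k$. Thus $\X$ is the union of the two sets of type (d) defined by $T^\ell-a$ and $T^\ell-b$, and the product of these polynomials splits in no residue field. Yet $A(\X)=k$.
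\end{example}

\section{The case of a local base ring}

In this section $D$ is a local ring with maximal ideal $\m$, not necessarily Noetherian or integrally closed, and $Y$ is the set of members of $Z$ that dominate $D$. We assume that
\begin{equation}\label{finite}
\text{some finite subset of }\m\text{ is contained in }\M_W\text{ for no }W\in Z\smallsetminus Y.
\end{equation}
This is automatic if $D$ is Noetherian, and also if $Z\smallsetminus Y$ is finite, which is the setting of \cite[Theorem 4.2]{OGeo}. Theorem~\ref{main} identifies exactly what has to be asked of the non-dominating valuation rings.

\begin{theorem}\label{local base}
Assume \eqref{finite}. Then $Z$ is a Pr\"ufer set if and only if $Y$ is a Pr\"ufer set and every limit point of $Z\smallsetminus Y$ is admissible. If $Z\smallsetminus Y$ is elementary, then $Z$ is a Pr\"ufer set if and only if $Y$ is, and in that case $\Pic A$ is torsion if and only if $\Pic A(Y)$ is.
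\end{theorem}

\begin{proof}
Let $x_1,\ldots,x_n$ be the nonzero elements of the finite set in \eqref{finite}, and let $O=\bigcup_i\{W\in\X:x_i^{-1}\in W\}$. Then $Z\smallsetminus O=Y$. Since $O$ is patch clopen, the limit points of $Z$ in $O$ are the limit points of $Z\smallsetminus Y$. Now apply Theorems~\ref{main} and~\ref{unions}.
\end{proof}

The next corollary contains \cite[Theorem 4.2]{OGeo}. The set of non-dominating valuation rings may be infinite, and a closed point has to be omitted only locally.

\begin{corollary}\label{omit}
Assume that \eqref{finite} holds and that $Z\smallsetminus Y$ is elementary. Suppose that each limit point $V$ of $Y$ has a patch neighborhood $U$ such that, for every $t\in F$, the image of $(Y\cap U)\smallsetminus\{V\}$ under $\phi_t$ omits a closed point of $\PPD$. Then $A$ is a Pr\"ufer domain with quotient field $F$ and torsion Picard group.
\end{corollary}

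\begin{proof}
By Theorem~\ref{local base}, we may replace $Z$ with $Y\cup\{F\}$. Let $V$ be a limit point, and shrink its neighborhood $U$ so that $S=(Z\cap U)\smallsetminus\{V\}\subseteq Y$. Let $k=D/\m$. Since $\PPD$ is proper over the local ring $D$, its closed points are those of the fiber $\mathbb{P}^1_k$.

Let $0\ne t\in F$. The rational function $T+T^{-1}$ maps the closed points of $\mathbb{A}^1_k$ onto those of $\mathbb{P}^1_k$. So if $\phi_t(S)$ contained every closed point of $\mathbb{A}^1_k$, then $\phi_{t+t^{-1}}(S)$ would contain every closed point of $\PPD$, contrary to hypothesis. Hence $\phi_t(S)$ omits the point defined by some monic irreducible polynomial over $k$. Lift this polynomial to a monic $f\in D[T]$. Then $f(t)$ is a unit in each member of $S$ that contains $t$. By Proposition~\ref{local monic}, with $L=A$, the point $V$ is $\NN$-admissible, and Theorem~\ref{main} applies.
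\end{proof}

One might hope to treat the non-dominating valuation rings like the dominating ones, by asking only that each morphism omit a closed point of every fiber. This fails already over a discrete valuation ring.

\begin{example}\label{fibers}
Let $\ell$ be a prime, $D=\mathbb{Z}_{(\ell)}$ and $F=\QQ(x)$. Let $Y$ be the set of valuation rings of $F$ with residue field $\mathbb{F}_\ell$. Let $Z'$ be the set of valuation rings of $F$ that contain $\QQ$ and whose residue field does not embed in $\QQ_\ell$, and put $Z=Y\cup Z'\cup\{F\}$. A valuation ring of $F$ whose residue field embeds in $\QQ_\ell$ contains a member of $Y$, obtained by composing with the $\ell$-adic valuation. So $A$ lies in every valuation ring of $F$ over $\QQ$. Hence $A\subseteq\QQ$, and $Z$ is not a Pr\"ufer set.

Nevertheless, every $D$-morphism $Z\to\PPD$ omits a closed point of each of the two fibers. In the closed fiber the image consists of $\mathbb{F}_\ell$-rational points. For the generic fiber it suffices to consider $\phi_t$, where $t=g(x)/h(x)$ is nonconstant and in lowest terms. The values of $t$ on $\QQ_\ell$ include a nonempty open subset of $\QQ_\ell$. By Hilbert's irreducibility theorem, the $c\in\QQ$ for which $g-ch$ is irreducible are $\ell$-adically dense \cite[Chapter 9, Corollary 2.5]{Lang}. So we can choose $c\ne t(\infty)$ such that $g-ch$ is irreducible over $\QQ$ and has a root in $\QQ_\ell$. Then $t-c$ has exactly one zero in $\mathbb{P}^1_\QQ$, and the residue field of that zero embeds in $\QQ_\ell$. Hence the point $c$ of the generic fiber is not in $\phi_t(Z)$.
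\end{example}

\end{document}
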